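\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\rad}{rad}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Rational points on a family of Fano threefolds]{Density of rational points on the blow-up of $\PP^3$ along a rational quartic curve}
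\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis for number fields of degree at most four, we establish the Manin--Peyre conjecture for every Fano threefold over $\QQ$ that is obtained by blowing up $\PP^3$ along a smooth rational quartic curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the Manin--Peyre conjecture for a family of smooth Fano threefolds that have no dense orbit and no fibration. Let $C\subset\PP^3$ be a smooth, geometrically irreducible curve of degree $4$ and genus $0$ over $\QQ$. Let $X$ be the blow-up of $\PP^3$ along $C$, with exceptional divisor $E$. Then $X$ is a Fano threefold of degree $30$, with $\Pic(X)\cong\ZZ^2$.

The curve $C$ lies on a unique quadric $\Sigma$, which is smooth. The cubics through $C$ map $X$ birationally onto a quintic del Pezzo threefold $V_5$, and contract the strict transform $E'$ of $\Sigma$ to a conic $\Gamma$. Both $E$ and $E'$ are ruled by curves of anticanonical degree $1$, so we count points on
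$$
U=X\setminus(E\cup E')=\PP^3\setminus\Sigma.
$$
Let $H$ denote the height on projective space given by the Euclidean norm $|\cdot|$ of a primitive integer representative. In Section \ref{s:road} we write down a vector $c$ of cubic forms whose entries span the cubics through $C$. Then $H_X(y)=H(y)H(c(y))$ is an anticanonical height. The conjecture of Manin \cite{fmt}, refined by Peyre \cite{peyre}, predicts the main term in the following result.

\begin{theorem}\label{t:main}
Assume the Riemann hypothesis for the Dedekind zeta functions of number fields of degree at most $4$. Then, for every curve $C$ as above,
$$
\#\{y\in U(\QQ):H_X(y)\leq B\}=c_XB\log B+O(B),
$$
where $c_X>0$ is Peyre's constant.
\end{theorem}

No genericity or local condition is imposed on $C$, and only a closed set is removed. The latter is consistent with Gao's description \cite{gao} of the geometric exceptional set.

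We have not been able to dispense with the Riemann hypothesis, which enters only through Lemma \ref{l:curve}(ii). The method needs a zero-free half-plane reaching to the left of $\Re s=\frac23$, so a quasi-Riemann hypothesis with boundary $\frac78$ (see \cite{liu}) is not enough. Proofs of the extended Riemann hypothesis have recently been announced \cite{erh}. If they are correct then Theorem \ref{t:main} is unconditional. We have not checked them, and so we keep the hypothesis in the statement.

Fano threefolds of Picard number $2$ fall into $36$ families \cite[Table~12.3]{isk}. The conjecture is known for split members of the families 28--36, through work on flag varieties \cite{fmt}, toric varieties \cite{BT}, compactifications of vector groups \cite{ct,HM} and spherical varieties \cite{bbdg}. Bonolis, Browning and Huang \cite{bbh} went beyond these by treating diagonal members of family 25, the blow-up of $\PP^3$ along a quartic curve of genus $1$, when that curve has no real points. They point out that the difficulty should increase as one moves up the table. Our threefolds form family 22. Its two extremal contractions have different targets, so they are defined over the ground field. Hence Theorem \ref{t:main} covers every member of the family that is defined over $\QQ$ and has a rational point. We know of no earlier asymptotic formula for any of them.

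Following \cite{duke,bbh}, we use two methods in complementary ranges. A point $y$ comes with a largest modulus $g$ such that $y$ lies on $C$ modulo $g$, and all sizes $g\ll|y|^2$ contribute to the main term. The lattice argument of \cite{bbh} stops at $g=|y|^{4/3}$. In that paper the remaining range is covered by a fibration into quadrics, which $X$ does not have. We replace both steps.

On $\PP^3$ we apply Poisson summation. The dual sum involves the zeta functions of the quartic algebras cut out on $C$ by planes, and cancellation over $g$ takes us past $g=|y|^{3/2}$. This use of the Riemann hypothesis to average over the modulus goes back to Hooley \cite{hooley}.

For $g>|y|^{3/2}$ we pass to $V_5$, whose points are lattices $\Lambda$ of rank $2$. As in Siegel's mean value theorem \cite{siegel}, we count the lattices by counting the primitive vectors in them. A general vector lies in exactly one $\Lambda$, so this becomes a problem in $\PP^4$, with congruence conditions coming from two surfaces. The hyperplane sections of both surfaces are conics. Their Fourier transforms are therefore concentrated on divisors, and this is what makes the two ranges overlap.

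\section{Roadmap of the proof}\label{s:road}

We first put the geometry into coordinates. Embed $C$ anticanonically as a conic $h=0$ in $\PP(W)$, where $W=\QQ^3$, and view $h$ as a linear form on $\Sym^2W$. The given space curve is the projection of the normal quartic $\{s\otimes s:h(s)=0\}$ from a rational point $\iota$ with $h(\iota)=0$. The tensor $\iota$ has rank $3$, since otherwise it would lie on a secant or tangent line of the normal quartic. Multiplication by $\iota^{-1}$ identifies $\Sym^2W/\QQ\iota$ with the space of self-adjoint endomorphisms of trace zero. We identify this space with $\QQ^5$ in such a way that $h(v)=v_5$. Let $v^2$ denote the trace-free part of the square of $v$, and put
$$
c(v)=v\wedge v^2.
$$

Let $\cV\subset\PP^4$ be the image of the embedding $s\mapsto s\otimes s$. We use the following classical facts, for which see \cite{IM}. The planes $\Lambda$ whose elements commute form a smooth quintic del Pezzo threefold $V_5\subset\mathrm{Gr}(2,5)$. The $\PP^1$-bundle $P=\{(v,\Lambda):v\in\Lambda\}$ over $V_5$ is the blow-up of $\PP^4$ along $\cV$, and the entries of $c$ generate the ideal of the exceptional divisor. A point $v\notin\cV$ lies only in $\Lambda(v)=\langle v,v^2\rangle$.

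The hyperplane $\PP^3=\{h=0\}$ meets $\cV$ transversally in $C$, so its preimage in $P$ is $X$. Projection to $V_5$ exhibits $X$ as the blow-up of $\Gamma=\{\Lambda:h|_\Lambda=0\}$. The lines in $\Gamma$ form one ruling of
$$
\Sigma=\{h(v)=h(v^2)=0\}.
$$

For each place $\nu$, let $\|\cdot\|_\nu$ be the Euclidean norm if $\nu=\infty$ and the maximum norm otherwise. Put
$$
\delta_\nu(v)=\frac{\|c(v)\|_\nu}{\|v\|_\nu^3},\qquad
\delta'_\nu(\Lambda)=\max_{0\neq w\in\Lambda}\frac{|h(w)|_\nu}{\|w\|_\nu},\qquad
G=\prod_\nu\delta_\nu^{-1},\qquad J=\prod_\nu\delta_\nu'^{-1}.
$$
We regard $\delta'_\nu$ and $J$ also as functions of $v$, through $\Lambda(v)$. Then
\begin{equation}\label{eq:dd}
\delta_\nu(v)\delta'_\nu(v)=\|h(v)v^2-h(v^2)v\|_\nu/\|v\|_\nu^3.
\end{equation}
We identify a rational plane $\Lambda$ with its lattice of integer points, whose determinant is its Pl\"ucker height $H(\Lambda)$. Let $(y,\Lambda)\in U(\QQ)$, with $y$ primitive, and let $v\in\Lambda$ be primitive and not on $\cV$. The product formula gives
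\begin{equation}\label{eq:heights}
H(\Lambda)=\frac{|v|^3}{G(v)},\qquad |y|=\frac{H(\Lambda)}{J(\Lambda)},\qquad
H_X(y)=\frac{|y|^4}{G(y)}=\frac{H(\Lambda)^2}{J(\Lambda)}.
\end{equation}
In particular $G(y)J(\Lambda)=|y|^2$.

Fix a finite set $\cP$ of places, containing $\infty$, $2$ and $3$, outside which all of the above has good reduction. For $p\notin\cP$ and primitive $v$, define $\alpha=\alpha_p$, $\beta=\beta_p$ and $\gamma=\gamma_p$ by
$$
\delta_p(v)=p^{-\alpha},\qquad\delta'_p(v)=p^{-\beta},\qquad\max(|h(v)|_p,|h(v^2)|_p)=p^{-\gamma}.
$$
Thus $p^\alpha$ and $p^\gamma$ are the largest powers of $p$ modulo which $v$ lies on $\cV$ and on $\Sigma$, respectively. By \eqref{eq:dd} and the definitions,
\begin{equation}\label{eq:abg}
\beta\leq\gamma\leq\alpha+\beta.
\end{equation}
At $\nu\in\cP$, small values of $\delta_\nu$, $\delta_\nu'$ and $\max(\delta_\nu,\delta_\nu')$ bound the distances from $v$ to $\cV$, $\Sigma$ and $C$, respectively, up to constant factors.

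The hypothesis of Theorem \ref{t:main} is in force from now on. Our first goal is an upper bound.

\begin{theorem}\label{t:upper}
The number of $(y,\Lambda)\in U(\QQ)$ with $|y|\sim Y$ and $H(\Lambda)\sim H$ is $O((YH)^{1+\ve})$.
\end{theorem}

Fix a sufficiently small $\eta>0$ and put $\vartheta=\frac15-\eta$. We split the points of $U(\QQ)$ with $H_X\leq B$ into the set $\cL_1(B)$ on which $J>B^\vartheta$ and the set $\cL_2(B)$ on which $J\leq B^\vartheta$.

Let $\omega_\nu$ be the usual measure on $\PP^{n-1}(\QQ_\nu)$. Thus $\omega_\infty$ is the image of half the surface measure of the unit sphere, and $(1-p^{-1})\omega_p$ is the image of Haar measure on the primitive vectors of $\ZZ_p^n$. Define
\begin{align*}
\tau_1&=\int_{\PP^3(\RR)}\frac{\mathrm{d}\omega_\infty}{\delta_\infty}\prod_p\Big(1-\frac1p\Big)^2\int_{\PP^3(\QQ_p)}\frac{\mathrm{d}\omega_p}{\delta_p},\\
\tau_2&=\int_{\PP^4(\RR)}\frac{\mathrm{d}\omega_\infty}{\delta_\infty\delta'_\infty}\prod_p\Big(1-\frac1p\Big)^3\int_{\PP^4(\QQ_p)}\frac{\mathrm{d}\omega_p}{\delta_p\delta'_p}.
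\end{align*}

\begin{proposition}\label{p:L1}
We have $\#\cL_1(B)=\frac14(1-2\vartheta)\tau_1B\log B+O(B)$.
\end{proposition}

\begin{proposition}\label{p:L2}
We have $\#\cL_2(B)=\frac{\pi}{12}\vartheta\tau_2B\log B+O(B)$.
\end{proposition}

These three results are proved in Sections \ref{s:upper}, \ref{s:L1} and \ref{s:L2}. The constants are identified in Section \ref{s:const}.

\subsection*{Notation}
We write $a\sim A$ for $A\leq a<2A$. The symbol $\cont(u)$ denotes the greatest common divisor of the entries of $u$. For $Z\in\{C,\cV,\Sigma\}$ and $a$ coprime to $\cP$, we write $Z[a]$ for the set of primitive vectors modulo $a$ that represent points of $Z(\ZZ/a\ZZ)$. This set has density $O(a^{-2+\ve})$.

Implied constants may depend on $C$, on the coordinates and on $\ve>0$, whose value may change from line to line. In Sections \ref{s:pre}--\ref{s:upper}, $B\geq2$ is any number such that all parameters are at most $B^{O(1)}$. We often use two elementary facts. First, there are $O(B^\ve)$ integers up to $B^{O(1)}$ composed of the primes dividing a given such integer. In particular $\sum_{n\leq B^{O(1)}}1/\rad(n)\ll B^\ve$. Secondly, a lattice of rank $2$ and determinant $d$ has $O(1+R^2/d)$ primitive vectors of length at most $R$.

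\section{Preliminary technical results}\label{s:pre}

\subsection{Lines on $V_5$ and secants of $C$}

For $s\in\PP(W)$, let $s^\perp$ be the plane orthogonal to $s$ for the form $\iota^{-1}$. Let $N_s$ be the image of $\Sym^2(s^\perp)$ in $\QQ^5$. Since $\iota$ has rank $3$, the $N_s$ form a subbundle of rank $3$ and degree $-3$ on $\PP(W)$. Since $h$ is non-degenerate, the spaces $N_s\cap\{h=0\}$ form a subbundle of rank $2$ and degree $-3$. These are the secant lines of $C$.

A self-adjoint map commutes with $s\otimes s$ exactly when $s$ is an eigenvector, which means that its class lies in $N_s$. So the planes $\Lambda$ containing $s\otimes s$ have their Pl\"ucker vectors in $(s\otimes s)\wedge N_s$, a subbundle of rank $2$ and degree $-5$. For a subbundle of degree $-d$, the integer points in the fibre over a primitive vector $s$ form a lattice of determinant $\asymp|s|^d$.

\begin{lemma}\label{l:lines}
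Let $1\leq Y\leq H$. The number of $(y,\Lambda)\in U(\QQ)$ with $|y|\leq Y$ and $H(\Lambda)\leq H$, for which a shortest vector of $\Lambda$ lies on $\cV$, is $O(H^{3/4}+Y^2\log(2H/Y))$.
\end{lemma}

\begin{proof}
The shortest vector is proportional to $s\otimes s$ with $|s|\ll H^{1/4}$. Each of $y$ and $\Lambda$ determines the other, so a given $s$ accounts for $O(1+\min(Y^2|s|^{-3},H^2|s|^{-5}))$ points. Now sum over $s$.
\end{proof}

\subsection{Exponential sums on the curve}

For $u\in\ZZ^4$ and $g$ coprime to $\cP$, put
$$
\lambda_u(g)=\frac1g\sum_{y\in C[g]}\e(u\cdot y/g).
$$
This is multiplicative in $g$. A non-zero $u$ cuts out a divisor of degree $4$ on $C$, with discriminant $\Delta(u)$, say. We say that $u$ has type I if this divisor is a closed point, and type II if it is the sum of a rational point and a closed point of degree $3$. Otherwise $u$ has type III, and the divisor is a sum of two effective rational divisors of degree $2$.

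\begin{lemma}\label{l:curve}
Let $u\neq0$.
\begin{enumerate}
\item[(i)] Let $g_2$ and $g_3$ be the square-full and cube-full parts of $g$. Then $\lambda_u(g)\ll g^\ve g_2^{1/2}g_3^{1/4}\cont_g(u)$, where $\cont_g(u)$ is the part of $\cont(u)$ composed of primes dividing $g$. Moreover, $\lambda_u(g)=0$ unless $\rad(g_2)\mid\Delta(u)$.
\item[(ii)] If $u$ has type I or II, then
$$
\sum_{\substack{g\leq x\\ \gcd(g,q)=1}}\mu^2(g)\lambda_u(g)=r_q(u)x+O\big(B^\ve x^{1/2}\cont(u)/\cont_q(u)\big),
$$
where $r_q(u)$ is independent of $x$ and vanishes for type I.
\item[(iii)] The sum of $\cont(u)$ over $|u|\leq R$ is $O(R^4)$, $O(R^3)$ or $O(R^{2+\ve})$, according as $u$ runs over type I, II or III. For type II it is $O(R^3/t)$ if the rational point on $C\cong\PP^1$ is required to have height at least $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varrho(p^j)$ be the number of zeros of $u$ in $C(\ZZ/p^j\ZZ)$. Summing first over the scalar multiples of a point, we find that
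$$
\lambda_u(p)=\varrho(p)-1-p^{-1},\qquad\lambda_u(p^j)=\varrho(p^j)-\varrho(p^{j-1})\quad(j\geq2).
$$
Over $\ZZ_p$ we have $C\cong\PP^1$, and $u$ is a binary quartic form. If $p\nmid u$ then $\varrho(p)\leq4$, $\varrho(p^2)\leq4p$ and $\varrho(p^j)\ll p^{3j/4}$, the last bound being that of \cite{kon}. Part (i) follows on removing the content and using Hensel's lemma.

For (ii), let $k_u$ be the \'etale algebra of the divisor, whose discriminant is at most $B^{O(1)}$. The Dirichlet series of the summand is $\zeta_{k_u}(s)/\zeta(s)$ times an Euler product which is $O(B^\ve\cont(u)/\cont_q(u))$ for $\Re s\geq\frac12+\ve$. Under the Riemann hypothesis, $\zeta_{k_u}/\zeta$ is holomorphic in this region, except for a simple pole at $s=1$ for type II. Away from the pole it is $O((B|s|)^\ve)$, by \cite[Theorem~5.19]{IK}. Perron's formula now gives (ii).

In (iii) it suffices to count primitive $u$, and type I is trivial. For type II, $u$ is the product of a linear form of height about $t\ll R$ and a cubic form of height $O(R/t)$. There are $O(t^2)$ choices for the first factor, and the second then lies in a hyperplane. This gives $O(R^3/t)$ forms in each dyadic range of $t$. For type III, $u$ vanishes on two secant lines whose parameters satisfy $|s||s'|\ll R$. So there are $\ll\sum_{|s|\ll R^{1/2}}(1+R^2|s|^{-3})\ll R^{2+\ve}$ such $u$.
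\end{proof}

\subsection{Exponential sums on the two surfaces}

For $u\in\ZZ^5$, put
$$
S_a(u)=\sum_{v\in\cV[a]}\e(u\cdot v/a),\qquad S'_b(u)=\sum_{v\in\Sigma[b]}\e(u\cdot v/b).
$$
We shall use Salberger's theorem \cite{salb} that a fixed integral projective variety of dimension $d$ and degree at least $2$ has $O(R^{d+\ve})$ rational points of height at most $R$.

\begin{lemma}\label{l:surf}
We have
$$
\sum_{0<|u|\leq R}\ \sum_{a\sim A_1}\sum_{b\sim A_2}|S_a(u)S'_b(u)|\ll B^\ve(A_1A_2)^2\big(R^5+A_1R^3+A_2R^4+A_1A_2R^2+A_2^2R^2\big).
$$
\end{lemma}

\begin{proof}
Write $u=(\bar u,k)=\bar u+kh$, and view $u$ as the ternary quadratic form $u(s)=u\cdot(s\otimes s)$. After clearing a fixed denominator, let $d_1\mid d_2\mid d_3$ be the elementary divisors of its matrix, and let $\Delta_1(u)$ be its determinant. This is an irreducible cubic form in $u$, and $\Delta_1(h)\neq0$. Let $\Delta_2(\bar u)$ be the dual of the quadratic form defining $\Sigma\subset\PP^3$.

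We have
$$
S_{p^j}(u)=\frac1{\varphi(p^j)}\sum_{\substack{t\bmod p^j\\ p\nmid t}}\ \sum_{\substack{s\bmod p^j\\ p\nmid s}}\e(tu(s)/p^j).
$$
Counting points on the conic $u(s)=0$ shows that $S_p(u)=-1$ if $p\nmid\Delta_1(u)$, and that $S_p(u)\ll p^2\gcd(p,d_1)$ in general. For $j\geq2$, the standard bound for Gauss sums gives
$$
|S_{p^j}(u)|\leq2p^{3j/2}\prod_{i=1}^3\gcd(p^j,d_i)^{1/2}.
$$
For $0<|n|\leq B^{O(1)}$, the sum of $(\gcd(a_2,n)/a_2)^{1/2}$ over square-full $a_2\leq B^{O(1)}$ is $O(B^\ve)$. Summing first over the square-free part of $a$, we deduce that
$$
\sum_{a\sim A_1}|S_a(u)|\ll B^\ve\begin{cases}A_1^2(d_1d_2)^{1/2}&\text{if }\Delta_1(u)\neq0,\\ A_1^3&\text{if }\Delta_1(u)=0,\ u\neq0.\end{cases}
$$

For $S'_{p^j}$, first drop the primitivity condition and detect the quadratic congruence with additive characters. This gives
$$
\sum_{\substack{0\leq i\leq j\\ p^i\mid\bar u}}\pm p^{j+2i}c_{p^{j-i}}\big(\Delta_2(\bar u/p^i)\big),
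$$
where $c_q$ is the Ramanujan sum. For $j\geq2$ the imprimitive vectors contribute nothing unless $p\mid\bar u$. In that case they contribute $p^4$ times the same expression for $(j-2,\bar u/p)$. Hence $S'_b(u)\ll b^{1+\ve}\gcd(b,\Delta_2(\bar u))\gcd(b,\bar u)$, and
$$
\sum_{b\sim A_2}|S'_b(u)|\ll B^\ve\begin{cases}A_2^2\cont(\bar u)&\text{if }\Delta_2(\bar u)\neq0,\\ A_2^3&\text{if }\Delta_2(\bar u)=0,\ \bar u\neq0,\\ A_2^4&\text{if }\bar u=0.\end{cases}
$$

It remains to sum over $u$. Note that $(d_1d_2)^{1/2}\ll\min(d_2,R)$. Suppose first that $\Delta_1\Delta_2\neq0$. Fix $\bar u$, and let $\Delta_3(\bar u)$ be the discriminant of the cubic polynomial $k\mapsto\Delta_1(\bar u+kh)$. Since $u$ has rank at most $1$ modulo $d_2$, we have $d_2\mid\Delta_3(\bar u)$. If $k$ and $k'$ give the same $d_2$, then $(k-k')h$ is a sum of two matrices of rank at most $1$ modulo $d_2$. So $k$ lies in $O(1)$ classes modulo $d_2$. It follows that $\sum_k(d_1d_2)^{1/2}\ll R^{1+\ve}$ when $\Delta_3(\bar u)\neq0$. When $\Delta_3(\bar u)=0$ this sum is $O(R^2)$, and the sum of $\cont(\bar u)$ over such $\bar u$ is $O(R^3)$. This yields the term $R^5$.

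If $\Delta_1(u)=0$, then $\cont(\bar u)$ divides a fixed multiple of $k$. By Salberger's theorem, the sum of $\cont(\bar u)$ over such $u$ is therefore $O(R^{3+\ve})$. This yields the term $A_1R^3$ when $\Delta_2\neq0$.

There are $O(R^{2+\ve})$ vectors $\bar u\neq0$ with $\Delta_2(\bar u)=0$. For each of them at most three $k$ have $\Delta_1(u)=0$. These vectors yield $A_2R^4+A_1A_2R^2$. Finally, $\bar u=0$ yields $A_2^2R^2$.
\end{proof}

\subsection{Adelic volumes}

The following functions measure the part of a modulus that is not square-free or comes from $\cP$:
$$
m_1(y)=\prod_{\nu\in\cP}\delta_\nu^{-1}\prod_{\alpha_p\geq2}p^{\alpha_p},\qquad
m_2(v)=\prod_{\nu\in\cP}(\delta_\nu\delta'_\nu)^{-1}\prod_{\alpha_p+\gamma_p\geq2}p^{\alpha_p+\gamma_p}.
$$
Let $\cA_n$ be the product of $\RR^n$ and the sets of primitive vectors in $\ZZ_p^n$, with Haar measure. The functions $G,J,m_1,m_2$ extend to $\cA_n$ and are finite almost everywhere. Polar coordinates define measures $\nu_1$ and $\nu_2$ such that
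\begin{equation}\label{eq:polar}
\begin{split}
\frac12\int_{\cA_4}f(|y|,G)&=\iint f(r,G)\,r^3\dd r\,\frac{\mathrm{d}\nu_1(G)}{G},\\
\frac12\int_{\cA_5}f(|v|,G,J)&=\iint f(r,G,J)\,r^4\dd r\,\frac{\mathrm{d}\nu_2(G,J)}{GJ}.
\end{split}
\end{equation}
Let $\nu_0$ be the measure with mass $1/a$ at each positive integer $a$.

\begin{lemma}\label{l:vol}
There are multiplicative convolutions $\nu_1=\nu_0*\nu_1^\flat$ and $\nu_2=(\nu_0\times\nu_0)*\nu_2^\flat$. Here $\nu_i^\flat$ is a signed measure of total mass $\tau_i$, supported where the coordinates are $\gg1$, and
$$
\int G^{1/10}\dd|\nu_1^\flat|+\int(GJ)^{1/10}\dd|\nu^\flat_2|<\infty.
$$
The same holds, with other total masses, if $m_i^{1/100}$ is inserted on the left of \eqref{eq:polar}.
\end{lemma}

\begin{proof}
We treat $\nu_2$; the case of $\nu_1$ is the same with $\beta$ omitted. The measure $\nu_2$ is the convolution of the images of the local measures $(\delta_\nu\delta'_\nu)^{-1}\omega_\nu$, each finite one multiplied by $1-p^{-1}$. These are Tamagawa measures on the smooth fourfold $P\times_{V_5}X$. On it, $\delta_\nu$ and $\delta'_\nu$ are norms of equations of two smooth divisors. The divisors meet transversally, because $\cV\cap\Sigma=C$ is smooth.

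The required moments are therefore finite at $\nu\in\cP$. For $p\notin\cP$, the set with given $(\alpha,\beta)$ has measure $O(p^{-\alpha-\beta})$. Counting points modulo $p$ shows that this measure is $1+O(p^{-2})$ for $(0,0)$, and $p^{-1}+O(p^{-2})$ for $(1,0)$ and $(0,1)$. Hence
$$
\int G^{-s}J^{-t}\dd\nu_2=\zeta(1+s)\zeta(1+t)\Psi(s,t),
$$
where $\Psi$ converges absolutely for $\Re s,\Re t\geq-\frac1{10}$ and $\Psi(0,0)=\tau_2$.

By \eqref{eq:abg}, the $p$-part of $m_2$ is at most $p^{2(\alpha+\beta)}$. When $\alpha+\beta\leq1$ it equals $1$, unless $v$ reduces to a point of $C$, and this happens on a set of measure $O(p^{-2})$. So inserting $m_2^{1/100}$ does not affect convergence.
\end{proof}

\section{Counting points by Poisson summation}

By a \emph{weight of type $(V,D,\kappa)$} in dimension $n$ we mean a pair $(\Phi,\mathcal R)$ with the following properties. The function $\Phi\geq0$ is smooth and supported in $|v|\ll V$. The set $\mathcal R\subset(\ZZ/q\ZZ)^n$ is stable under multiplication by units. Finally,
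$$
q^{-n}\,\#\mathcal R\,|\widehat\Phi(\xi)|\ll_N\kappa V^n(1+qV|\xi|/D)^{-N}\quad\text{for all }N.
$$
For example, let $\Phi$ be the convolution of the indicator function of a set $\Omega$ in the ball $|v|\ll V$ with a bump of radius $V/L$ and mass $1$. Then we may take $D=qL$ and $\kappa=\operatorname{vol}(\Omega)\,\#\mathcal R/(qV)^n$. The \emph{expected value} of a sum over $\ZZ^n$ with congruence conditions is the integral of the weight times the density of the conditions.

\begin{lemma}\label{l:P3}
Let $(\Phi,\mathcal R)$ have type $(Y,D,\kappa)$ in dimension $4$. Let $g$ run over the integers in a subinterval of $[A,2A]$ that are coprime to $q$ and $\cP$, and whose square-full and cube-full parts satisfy $g_2\sim Z_2$ and $g_3\leq Z_3$. Then
$$
\sum_g\ \sum_{\substack{y\bmod q\in\mathcal R\\ y\bmod g\in C[g]}}\Phi(Ay/g)
$$
differs from its expected value by
$$
\ll B^\ve\kappa\big(D^4A^{3/2}Z_3^{1/4}+D^3YAZ_2^{-1/4}+D^2Y^2A^{1/12}\big).
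$$
If $Z_2=Z_3=1$ and $\Phi$ vanishes on the real cone over $C$, then the factor $YA$ may be replaced by $YAB^{-1/100}+Y^2B^{7/100}$.
\end{lemma}

\begin{proof}
By Poisson summation, the sum equals
$$
A^{-4}\sum_{u\in\ZZ^4}\widehat\Phi\Big(\frac u{qA}\Big)\phi(u)\sum_gg\lambda_u(g),\qquad\phi(u)=q^{-4}\sum_{y\in\mathcal R}\e(u\cdot y/q).
$$
The term $u=0$ is the expected value. The terms with $|u|>R=B^\ve DA/Y$ are negligible.

We apply Lemma \ref{l:curve}, fixing $g_2$ and summing over $g/g_2$. For types I and II only $O(B^\ve)$ values of $g_2$ contribute. By partial summation, the sum over $g$ is $O(B^\ve A\cont(u))$ times
$$
A^{1/2}Z_3^{1/4},\qquad AZ_2^{-1/4},\qquad A^{13/12},
$$
for types I, II and III, respectively. For type III we have used that there are $O(x^{1/3})$ cube-full numbers up to $x$. Part (iii) of the lemma now gives the first assertion.

For the second assertion, put $t=B^{1/100}$. We may assume that $A\geq Yt^7$, and only type II needs further attention. The $u$ whose rational point has height greater than $t$ are acceptable by Lemma \ref{l:curve}(iii). For the others we use Lemma \ref{l:curve}(ii), whose error term contributes no more than type I. It then suffices to prove that
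\begin{equation}\label{eq:pole}
\sum_z\sum_{\substack{u\cdot z=0\\ u\text{ of type II}}}\widehat\Phi\Big(\frac u{qA}\Big)\phi(u)r_q(u)\ll B^\ve\kappa Y^4\big(R^3t^{-1}+R^2\big).
\end{equation}
Here $z\in\ZZ^4$ runs over primitive representatives of the $O(t^2)$ points in question, so that $|z|\ll t^4$.

Lemma \ref{l:curve}(ii), with $x=t^2$, allows us to replace $r_q(u)$ by $x^{-1}\sum_{g\leq x}\mu^2(g)\lambda_u(g)$, with $g$ coprime to $q$. We may then extend the sum to all $u$ with $u\cdot z=0$. Indeed, type III adds $O(B^\ve\kappa Y^4R^2)$, while $u=0$ adds $O(\kappa Y^4t^4)$.

For fixed $g\leq t^2$, the function $\phi(u)\lambda_u(g)$ has period $gq$. Apply Poisson summation to the lattice $z^\perp$, whose dual is $\ZZ^4/\ZZ z$. The sum over $u$ becomes a linear combination of the integrals
$$
\int_\RR\Phi(Aw/g+\theta z)\dd\theta,\qquad w\in\ZZ^4/\ZZ z.
$$
For $w=0$ the integral vanishes by hypothesis. For $w\neq0$ the line of integration has distance at least $A/(g|z|)\gg Yt$ from the origin, so it misses the support of $\Phi$ when $B$ is large. This proves \eqref{eq:pole}.
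\end{proof}

\begin{lemma}\label{l:P4}
Let $a\sim A_1$ and $b\sim A_2$ run over coprime integers that are coprime to $q$ and $\cP$. For each pair, let $(\Phi_{a,b},\mathcal R)$ be a weight of type $(V,D,\kappa)$ in dimension $5$. Consider the sum of $\Phi_{a,b}(v)$ over the $v\in\ZZ^5$ that reduce to $\mathcal R$, $\cV[a]$ and $\Sigma[b]$, and let $E_{a,b}$ be its difference from its expected value. Then
$$
\sum_{a,b}|E_{a,b}|\ll B^\ve\kappa D^2\Big(D^3(A_1A_2)^2+DV^2A_1+D^2VA_1A_2^2+V^3+\frac{V^3A_2}{A_1}\Big).
$$
\end{lemma}

\begin{proof}
Poisson summation gives $E_{a,b}\ll\kappa V^5(ab)^{-5}\sum_{0<|u|\leq R}|S_a(u)S'_b(u)|$ up to a negligible error, where $R=B^\ve DA_1A_2/V$. Now apply Lemma \ref{l:surf}.
\end{proof}

\section{Upper bounds}\label{s:upper}

\begin{proposition}\label{p:up3}
Let $K\geq1$ and $1\ll G\ll Y^{3/2+1/1000}$. The number of primitive $y\notin C$ with $|y|\sim Y$, $G(y)\sim G$ and $m_1(y)\gg K$ is
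$$
\ll Y^\ve\Big(\frac{Y^4}G\big(K^{-1/24}+Y^{-1/100}\big)+YGK^{-1/4}\Big).
$$
\end{proposition}

\begin{proof}
We may assume that $K\ll G$. Put $g=\prod_{p\notin\cP}p^{\alpha_p}$, and suppose first that $g_3\leq G^{5/8}$. Fix the dyadic size $Z_2$ of $g_2$ and the dyadic sizes of the $\delta_\nu$ for $\nu\in\cP$. Put $M=\prod_{\nu\in\cP}\delta_\nu^{-1}$, so that $g\asymp G/M$ and $MZ_2\gg K$.

At each $\nu\in\cP$ we retain only the condition that $y$ lies within $O(\delta_\nu^{3/4})$ of $C$. This is majorised by a weight of type $(Y,M^{3/4},M^{-3/2})$. Lemma \ref{l:P3} bounds the count by
$$
Y^\ve\Big(\frac{Y^4}{G(MZ_2)^{1/2}}+G^{53/32}+\frac{YG}{(MZ_2)^{1/4}}+Y^2G^{1/12}\Big),
$$
which is acceptable.

Now suppose that $d=g_3>G^{5/8}$. For each of the $O(d^{1+\ve})$ points $z\in C(\ZZ/d\ZZ)$ we count primitive $y\in\ZZ^4$ in the lattice $\ZZ z+d\ZZ^4$. The product of its first $i$ successive minima is $\gg d^{i-1}$. If its vectors of length at most $2Y$ span a space of dimension at least $3$, there are $O(Y^3/d^2+Y^4/d^3)$ of them. Otherwise the relevant $y$ lie on a rational line, of height $t$, say, and there are $O(1+Y^2/(dt))$ of them. If there are any, then the line passes through $z$ modulo $d$.

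There are $O(d^{1/5})$ lines with $t\leq d^{1/20}$. Each lies in a rational plane, so it passes through $O(d^{3/4+\ve})$ points $z$, by the bound for $\varrho$ in the proof of Lemma \ref{l:curve}. Hence a given $d$ contributes $\ll d^\ve(d+Y^2d^{-1/20}+Y^3/d+Y^4/d^2)$. The sum over cube-full $d$ with $G^{5/8}<d\ll G$ is
$$
\ll Y^\ve\big(G^{4/3}+Y^2G^{17/60}+Y^3G^{-5/12}+Y^4G^{-25/24}\big),
$$
which is also acceptable.
\end{proof}

For the analogous result on $\PP^4$, let $m_3(v)$ be defined like $m_2(v)$, but with $\beta$ in place of $\gamma$. Let $r(v)$ be the product of the primes $p\notin\cP$ modulo which $v$ lies on $C$.

\begin{proposition}\label{p:up4}
Let $0\leq\sigma\leq\frac1{10}$, $T\geq1$ and $V^2\ll TH$. Let $v$ run over the primitive vectors outside $\cV\cup\Sigma$ with $|v|\sim V$, $H(\Lambda(v))\sim H$ and $J(v)\sim J$. Then
$$
\sum_v\Big(1+\frac{m_3(v)^\sigma}{r(v)^2}\Big)\ll B^\ve\frac{V^2H}J+B^{\ve+O(\sigma)}T^5\big(HJ^2+H^{3/2}J^{1/2}\big).
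$$
\end{proposition}

\begin{proof}
Put $G=V^3/H$, so that $G(v)\asymp G\ll TV$. Call $p\notin\cP$ \emph{common} if $\alpha_p,\beta_p\geq1$, and let $r_0\mid r(v)$ be the product of the common primes. We fix the common primes, their exponents $\alpha_p$ and $\beta_p$, and the dyadic sizes of $\delta_\nu$ and $\delta'_\nu$ for $\nu\in\cP$. The sum of $1/r_0$ over all such choices is $O(B^\ve)$.

Let $M_1$ and $M_2$ be the products of $\delta_\nu^{-1}$ and of $\delta_\nu'^{-1}$ over $\cP$ and the common primes. Put $M=M_1M_2$. The remaining primes give coprime integers
$$
a\asymp A_1=G/M_1,\qquad b\asymp A_2=J/M_2,
$$
such that $v$ reduces to $\cV[a]$ and $\Sigma[b]$. Let $Q=B^{O(\sigma)}$ be an upper bound for the summand.

We first dispose of the $v$ with $M_1\geq QT^5JM_2$. Put $g=\prod_{p\notin\cP}p^{\alpha_p}$. Since $M_2\gg r_0$, we have $\rad(g)\leq ar_0\ll GM_2/M_1$. So there are $O(B^\ve G/(QT^5J))$ possibilities for $g$ and the sizes of the $\delta_\nu$ with $\nu\in\cP$. For each of them, we split into residue classes and into cubes of side $\delta_\infty V$. This shows that there are $\ll B^\ve G^3(1+V/G)^5\ll B^\ve T^5V^5/G^2$ vectors $v$. Their total contribution is $O(B^\ve V^2H/J)$.

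From now on $M_1<QT^5JM_2$. We weaken the conditions at the places we have fixed.

Let $\nu\in\cP$, and put $N=(\delta_\nu\delta'_\nu)^{-1}$ and $D_\nu=N^{1/2+\sigma}$. Either $v$ lies within $O(D_\nu^{-1})$ of $\cV\cup\Sigma$, or it lies within $O(N^{-1/2+\sigma})$ of $C$. The union of these neighbourhoods has measure $O(D_\nu^{-2})$.

Let $p$ be common, and put
$$
n=\alpha+\beta,\qquad j=\max(\lceil n/2\rceil,\lfloor(1/2+\sigma)n\rfloor),\qquad D_p=p^j.
$$
If $\max(\alpha,\beta)\geq j$, then $v$ lies on $\cV$ or $\Sigma$ modulo $p^j$, and on $C$ modulo $p$. Otherwise it lies on $C$ modulo $p^{n-j+1}$, where $n-j+1\leq j$. Since $5j\leq3n+2$, in both cases $v$ lies in a set modulo $p^j$ of density $O(p^{-2j-1})$.

We obtain a weight of type $(V,D,B^\ve D^{-2}r_0^{-1})$, where $D=\prod D_\nu$. By construction,
\begin{equation}\label{eq:Dlow}
D^2\gg M,\qquad D^2\gg M^{1+2\sigma}r_0^{-2}.
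\end{equation}
For $\alpha,\beta\geq1$ we have $3\lceil n/2\rceil\leq2n$, $\lceil n/2\rceil\leq\alpha+\beta/2$ and $2\lceil n/2\rceil\leq\alpha+2\beta$. Hence, up to factors $B^{O(\sigma)}$,
\begin{equation}\label{eq:Dup}
D^3\ll M^2,\qquad D\ll M_1M_2^{1/2},\qquad D^2\ll M_1M_2^2.
\end{equation}

Now apply Lemma \ref{l:P4}. We have $m_3(v)\asymp Ma_2b_2$, where $a_2$ and $b_2$ are the square-full parts of $a$ and $b$. The factor $(a_2b_2)^\sigma$ is bounded on average. By \eqref{eq:Dlow}, the expected values therefore contribute
$$
\ll\frac{B^\ve V^5}{r_0D^2A_1A_2}\Big(1+\frac{M^\sigma}{r_0^2}\Big)\ll\frac{B^\ve V^2H}{r_0J}.
$$
By \eqref{eq:Dup}, the error terms contribute
$$
\ll\frac{B^{\ve+O(\sigma)}}{r_0}\Big(G^2J^2+V^2GJ^{1/2}+VGJ^2+V^3+\frac{HJM_1}{M_2}\Big).
$$
Since $V\ll(TH)^{1/2}$ and $G\ll TV$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
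Put $G=Y^3/H$ and $J=H/Y$, so that $YH=Y^4/G=H^2/J$. If $G\leq Y^{3/2}$, apply Proposition \ref{p:up3} with $K=1$. Otherwise $J\leq H^{1/3}$, and we consider a shortest vector $v\in\Lambda$, for which $|v|^2\ll H$. If $v\in\cV$ we use Lemma \ref{l:lines}. If not, then $\Lambda=\Lambda(v)$, and we use Proposition \ref{p:up4} with $\sigma=0$ and $T=1$.
\end{proof}

\section{Asymptotics via projective space}\label{s:L1}

In this section we prove Proposition \ref{p:L1}. Let $\varphi_1$ be the indicator function, on $\cA_4$, of the conditions
$$
B^\vartheta G(y)<|y|^2\leq(BG(y))^{1/2}.
$$
They imply that $G(y)\leq B^{3/5+2\eta}$, $|y|\leq B^{2/5+\eta/2}$ and $G(y)\leq|y|^{3/2+O(\eta)}$. By \eqref{eq:polar} and Lemma \ref{l:vol},
\begin{equation}\label{eq:I1}
\frac12\int_{\cA_4}\varphi_1=\frac B4\int\Big(1-\frac G{B^{1-2\vartheta}}\Big)_+\dd\nu_1=\frac{1-2\vartheta}4\tau_1B\log B+O(B).
\end{equation}

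\subsection{Preliminary steps}

Put $K=B^{20\eta}$. Let $\varphi_1^*$ be obtained from $\varphi_1$ by also requiring that $m_1(y)\leq K$ and $|y|^4>BG(y)/K$. By Lemma \ref{l:vol}, this changes \eqref{eq:I1} by $O(B)$. By Proposition \ref{p:up3} and Theorem \ref{t:upper}, it changes the number of points by $O(B)$. There are $O(B^{4/5+\eta+\ve})$ relevant points on $\Sigma$. It therefore suffices to prove that
\begin{equation}\label{eq:goal1}
\sum_{y\in\ZZ^4_{\mathrm{prim}}}\varphi_1^*(y)=\int_{\cA_4}\varphi^*_1+O(B).
\end{equation}

We sort both sides by the values of $\delta_p(y)$ at all primes. Let $a$ be the product of the primes with $\alpha_p=1$. There are $K^{O(1)}$ possibilities for the values at $p\in\cP$ and at the primes with $\alpha_p\geq2$. We fix one of them, together with a dyadic range $a\sim A$. Then $\varphi_1^*$ is a sum over $a$ of functions $1_{\Omega_a}\prod_pf_p$. Here $f_p$ is the indicator function of the primitive vectors with the prescribed $\delta_p$. The set $\Omega_a\subset\RR^4$ lies in a ball of radius $Y$, with $Y^4\ll KBA$. It has distance $\gg YK^{-O(1)}$ from the cone over $C$.

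For the primes that have not been fixed, write $f_p=f_p^0-e_p$, where $f_p^0$ is the indicator function of $C[p]$ if $p\mid a$, and $f_p^0=1$ otherwise. Then $e_p$ is the indicator function of a set modulo $p^2$ that is stable under units. Over these primes,
\begin{equation}\label{eq:sieve}
\prod_pf_p=\sum_k\mu(k)\prod_{p\mid k}e_p\prod_{p\nmid k}f_p^0.
\end{equation}
Let $L=K^{c_0}$, for a large absolute constant $c_0$.

\subsection{The terms with $k>L$}

Suppose that $y=\ell y'$ is counted by such a term, with $y'$ primitive, and put $g=\prod_{p\notin\cP}p^{\alpha_p(y')}$. Then $a\mid g$ and $k\mid\ell g/a$. So each $y$ occurs $O(B^\ve)$ times, and $G(y')\gg AL/\ell$. By Theorem \ref{t:upper}, the total is
$$
\ll B^\ve\Big(\sum_\ell\frac{Y^4}{\ell^3AL}+Y^2\Big)\ll B^\ve\Big(\frac{KB}L+Y^2\Big),
$$
where $Y^2$ accounts for $y\in\Sigma$. In the integral, the $k$th term of \eqref{eq:sieve} has density $\ll(ak)^{-2+\ve}\gcd(a,k)$, which leads to the same bound.

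\subsection{The terms with $k\leq L$}

Fix $k$ and $k_1=\gcd(a,k)$. The conditions at the fixed primes and at those dividing $k$ define a set $\mathcal R$ to a modulus $q\ll K^{O(1)}$. Split the range of $g=a/k_1$ into intervals $[A',A'(1+L^{-2})]$. On each interval, the sets $(A'/g)\Omega_a$ lie between two fixed semialgebraic sets of bounded complexity, whose volumes differ by $O(Y^4/L^2)$.

For a semialgebraic set of bounded complexity in a ball of radius $Y$ in $\RR^n$, the $\theta Y$-neighbourhood of the boundary has volume $O(\theta Y^n)$, by \cite{wong}. So we may replace the indicator functions by smooth majorants and minorants, of type $(Y,K^{O(1)},1)$, that vanish on the cone over $C$. This changes the sum of the expected values, over all $k$, by $O(B^{1+\ve}K/L)$.

The second part of Lemma \ref{l:P3} now applies. Since $A\ll B^{3/5+2\eta}$ and $Y\ll B^{2/5+O(\eta)}$, the total error is
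$$
\ll B^{O(\eta)}\big(B^{9/10}+B^{99/100}+B^{87/100}+B^{17/20}\big).
$$
We choose first $c_0$ large and then $\eta$ small. This proves \eqref{eq:goal1}, and hence Proposition \ref{p:L1}.

\section{Asymptotics via the quintic del Pezzo threefold}\label{s:L2}

In this section we prove Proposition \ref{p:L2}. We now put $K=B^\sigma$ and $L=T=K^{c_0}$. Here $c_0$ is again a large absolute constant, and $\sigma>0$ is small in terms of $c_0$ and $\eta$. On $\cL_2(B)$ we have $J\leq B^\vartheta$ and $H^2\leq BJ$. Hence the second term in Proposition \ref{p:up4} is $O(B^{1-\eta})$.

\subsection{From lattices to vectors}

Let $\mathscr N$ be the number of pairs $(\Lambda,\pm v)$, where $\Lambda$ comes from a point of $\cL_2(B)$, and $v\in\Lambda$ is primitive, with $v\notin\cV$ and $|v|^2\leq TH(\Lambda)$. Each $\Lambda$ occurs $O(T)$ times.

Let $\lambda_1$ be the first minimum of $\Lambda$, and suppose that $\lambda_1^2\geq H(\Lambda)T^{-1/2}$. Lattice point counting and M\"obius inversion show that $\Lambda$ then occurs $3T/\pi+O(T^{3/4}\log T)$ times. Here we use that the line $\PP(\Lambda)$ has at most three points on $\cV$.

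By Proposition \ref{p:up4} and Lemma \ref{l:lines}, the number of remaining $\Lambda$ is
$$
\ll B^{1+\ve}T^{-1/2}+B^{1-\eta+\ve}+\sum_{J\text{ dyadic}}\frac{B\log2J}J\ll B.
$$
Theorem \ref{t:upper} gives $\#\cL_2(B)\ll B^{1+\ve}$. Hence
\begin{equation}\label{eq:transfer}
\mathscr N=\frac{3T}\pi\,\#\cL_2(B)+O(BT).
\end{equation}

Let $\varphi_2$ be the indicator function, on $\cA_5$, of the conditions
$$
J(v)\leq B^\vartheta,\qquad G(v)\leq T|v|,\qquad|v|^3\leq G(v)(BJ(v))^{1/2}.
$$
They imply that $|v|\ll T^{1/2}B^{3/10}$. Let $\Theta\subset\PP^4$ be the union of the lines $\PP(\Lambda)$ that meet $C$. It is the image of a $\PP^1$-bundle over $E$, so it is irreducible and has dimension at most $3$. It is not a hyperplane, since it contains $\Sigma$ and the lines in $\{h=0\}$ form only the curve $\Gamma$. By Salberger's theorem, it contains $O(K^{O(1)}B^{9/10+\ve})$ relevant vectors, which we may ignore throughout. By \eqref{eq:heights},
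$$
\mathscr N=\frac12\sum_{\substack{v\in\ZZ^5_{\mathrm{prim}}\\ v\notin\cV\cup\Sigma}}\varphi_2(v)+O(B).
$$

Next we compute the corresponding integral. Put $\psi(x)=\frac15(x^{2/3}-x^4)_+$. Carrying out the integration over $r$ in \eqref{eq:polar}, we obtain
$$
\frac12\int_{\cA_5}\varphi_2=BT\int_{J\leq B^\vartheta}\psi\Big(\frac G{T^{3/2}(BJ)^{1/4}}\Big)\dd\nu_2.
$$
We have $\sum_a\psi(a/Z)/a=\frac14+O(Z^{-1/10})$ for every $Z>0$. Lemma \ref{l:vol} therefore gives
\begin{equation}\label{eq:I2}
\frac12\int_{\cA_5}\varphi_2=\frac\vartheta4\tau_2BT\log B+O(BT).
\end{equation}

\subsection{Preliminary steps}

Let $\varphi_2^*$ be obtained from $\varphi_2$ by also requiring that $m_2(v)\leq K$. By Lemma \ref{l:vol}, this changes \eqref{eq:I2} by $O(BT)$. We claim that it also changes $\mathscr N$ by $O(BT)$.

Consider first the pairs with $r=r(v)>K^{\sigma/10}$. If $p\mid r$, then either $h$ vanishes on $\Lambda$ modulo $p$, or $y$ and $v$ are proportional modulo $p$. In both cases $p$ divides the non-zero number $h(y^2)$. So each $\Lambda$ allows $O(B^\ve)$ values of $r$. For each of them, $v$ lies in one of $O(B^\ve)$ sublattices of index $r$. These pairs therefore number $\ll B^{1+\ve}(1+TK^{-\sigma/10})$.

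By \eqref{eq:abg}, we have $m_2(v)\ll r(v)^2m_3(v)^2$. So the other pairs with $m_2(v)>K$ satisfy $m_3(v)^\sigma r(v)^{-2}\gg K^{\sigma/5}$. By Proposition \ref{p:up4}, they number $\ll B^{1+\ve}TK^{-\sigma/5}$. This proves the claim.

In view of \eqref{eq:transfer} and \eqref{eq:I2}, it remains to show that
\begin{equation}\label{eq:goal2}
\sum_{v\in\ZZ^5_{\mathrm{prim}}}\varphi^*_2(v)=\int_{\cA_5}\varphi^*_2+O(BT).
\end{equation}

Fix the values of $\delta_p$ and $\delta'_p$ for $p\in\cP$, and of $\alpha_p,\beta_p,\gamma_p$ at the primes with $\alpha_p+\gamma_p\geq2$. There are $K^{O(1)}$ choices. By \eqref{eq:dd}, each is a congruence condition to a modulus $K^{O(1)}$. At every other prime, $\beta_p=\gamma_p$ and $\alpha_p+\gamma_p\leq1$. Let $a\sim A_1$ and $b\sim A_2$ be the products of those primes for which $\alpha_p=1$ and $\gamma_p=1$, respectively.

As before, $\varphi_2^*$ is a sum of functions $1_{\Omega_{a,b}}\prod_pf_p$. The set $\Omega_{a,b}$ is semialgebraic of bounded complexity, and it avoids $\cV$ and $\Sigma$. If it is not empty, then it lies in a ball of radius $V$, where
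\begin{equation}\label{eq:sizes}
V^6\asymp K^3BA_1^2A_2,\qquad A_1\ll TV,\qquad A_2\ll B^\vartheta.
\end{equation}
In particular $V^5/(A_1A_2)\ll K^3BT$ and $V\ll K^{O(1)}B^{3/10}$. We use \eqref{eq:sieve} again. Now $f_p^0$ is the indicator function of $\cV[p]$ if $p\mid a$ and that of $\Sigma[p]$ if $p\mid b$, while $f_p^0=1$ otherwise.

\subsection{The terms with $k>L$}

In the integral these terms contribute $O(B^{1+\ve}K^3T/L)$, as in Section \ref{s:L1}. In the sum, write $v=\ell v'$ with $v'\notin\Theta$ primitive. Let $n_\alpha$, $n_\beta$ and $n_\gamma$ be the products of $p^{\alpha_p(v')}$, $p^{\beta_p(v')}$ and $p^{\gamma_p(v')}$ over $p\notin\cP$. Then $a\mid n_\alpha$, $b\mid n_\gamma$ and $k\mid\ell n_\alpha n_\gamma/(ab)$. So each $v$ occurs $O(B^\ve)$ times. Using \eqref{eq:abg}, we also have
$$
\ell n_\alpha n_\gamma\geq A_1A_2L,\qquad n_\alpha^2n_\beta\geq A_1^2A_2.
$$

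Fix $\ell$ and the dyadic sizes of $n_\alpha,n_\beta,n_\gamma$ and of $H=H(\Lambda(v'))\ll V^3/(\ell^3n_\alpha)$. By Theorem \ref{t:upper}, there are $O(B^\ve H^2/n_\beta)$ possible $\Lambda$. For each of them, $v'$ lies in the sublattice of index $n_\gamma/n_\beta$ on which $n_\gamma\mid h$. It follows that $v'$ is proportional to $y$ modulo $n_\gamma/n_\beta$, so that $n_\gamma/n_\beta$ divides $h(y^2)$. This leaves $O(B^\ve)$ choices for $n_\gamma$. The number of $v'$ is therefore
$$
\ll B^\ve\frac{H^2}{n_\beta}\Big(1+\frac{V^2n_\beta}{\ell^2Hn_\gamma}\Big)\ll B^\ve\Big(\frac{V^6}{\ell^6A_1^2A_2}+\frac{V^5}{\ell^4A_1A_2L}\Big).
$$
By \eqref{eq:sizes}, the sum over $\ell$ is $O(B^{1+\ve}K^3)$. Summing over the fixed data gives $O(BT)$, provided that $c_0$ is large enough.

\subsection{The terms with $k\leq L$}

Fix $k$, $\gcd(a,k)$ and $\gcd(b,k)$, and move the conditions at the primes dividing $k$ into $\mathcal R$. Replace $1_{\Omega_{a,b}}$ by smooth majorants and minorants at scale $V/L^2$. This changes the sum of the expected values, over all $k$, by $O(B^{1+\ve}K^3T/L)$.

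We apply Lemma \ref{l:P4} with $D=K^{O(1)}$ and $\kappa=1$. By \eqref{eq:sizes}, the total error is
$$
\ll K^{O(1)}B^\ve\Big(V^2A_2^2+V^3+\frac{V^3A_2}{A_1}\Big)\ll K^{O(1)}B^\ve\big(B^{1-2\eta}+B^{9/10}+B^{4/5}\big).
$$
This is $O(B)$ when $\sigma$ is small enough. Thus \eqref{eq:goal2} holds, and Proposition \ref{p:L2} follows.

\section{Comparison of the leading constants}\label{s:const}

Propositions \ref{p:L1} and \ref{p:L2} give the asymptotic formula in Theorem \ref{t:main}, with the constant
\begin{equation}\label{eq:c}
\frac{1-2\vartheta}4\tau_1+\frac{\pi\vartheta}{12}\tau_2.
\end{equation}
The threefold $X$ is rational, and the Galois action on its Picard group is trivial. Hence $c_X=\alpha(X)\tau(X)$, where $\alpha(X)$ is Peyre's cone constant and $\tau(X)$ is the Tamagawa number \cite{peyre}.

The metric underlying $H_X=|y|^4\prod_\nu\delta_\nu$ has local measures $\delta_\nu^{-1}\omega_\nu$. So $\tau(X)=\tau_1$. In the same way, $\tau_2$ is the Tamagawa number of $P\times_{V_5}X$ for the metric underlying
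$$
|v|^5\prod_\nu\delta_\nu(v)\delta'_\nu(v)=\frac{|v|^2}{H(\Lambda)}\cdot H_X(y).
$$
This factorisation comes from a factorisation of metrics, into one on the relative anticanonical bundle of $P\to V_5$ and the given one on $-K_X$. Choosing an orthonormal basis of $\Lambda$ at $\nu=\infty$, or a $\ZZ_p$-basis at $\nu=p$, identifies the first metric on each fibre with the standard one on $\PP^1$. Fubini's theorem and the product formula therefore give
$$
\tau_2=\tau(X)\cdot\pi\prod_p\Big(1-\frac1{p^2}\Big)=\frac6\pi\,\tau(X).
$$
Thus \eqref{eq:c} equals $\tau(X)/4$.

Finally, the effective cone of $X$ is spanned by the two exceptional divisors $E$ and $E'$. Their sum is twice the hyperplane class of $\PP^3$. Hence they generate a subgroup of index $2$ in $\Pic(X)$, and $-K_X=E+2E'$. It follows that
$$
\alpha(X)=\frac12\int_0^\infty\!\!\int_0^\infty\exp(-t_1-2t_2)\dd t_1\dd t_2=\frac14.
$$
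So \eqref{eq:c} equals $c_X$, and Theorem \ref{t:main} is proved.

\end{document}
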